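# Stable queueing networks without a Yaglom limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the law of a Markovian queueing network conditioned on a long busy period. For stochastic fluid models and other standard single-buffer models this law converges, and its limit is known as the Yaglom limit.

We show that no such theorem holds for networks, even for generic rates. For every $d\ge4$ there is a nonempty open set of transition rates for which a stable network with $d$ nodes has no Yaglom limit from any initial state. Convergence fails already for Poisson arrivals, Bernoulli routing, and exponential servers whose speeds depend only on which servers are busy.

The conditioned laws are tight, and they accumulate at a continuum of quasi-stationary distributions. We also give an explicit example with three nodes.

## 1. Introduction

Let $\{X(t):t\ge0\}$ be a continuous-time Markov chain on $\mathbb Z_+^d$, $d\ge2$, whose coordinates are the lengths of $d$ queues. The *face* $\mathcal S_J$ is the set of states in which exactly the queues in $J\subset\{1,\dots,d\}$ are nonempty. From $x\in\mathcal S_J$ the chain jumps to $x+v$ at rate $q_J(v)$, where $v\in\{-1,0,1\}^d\setminus\{0\}$ and $v_i\ge0$ for $i\notin J$. We put $q_J=\sum_vq_J(v)$ and call the chain a *network*. Such random walks in an orthant [6] include Jackson networks, coupled processors and modified Jackson networks [7].

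Write $e_i$ for the unit vectors and $\mathbf 1$ for the vector of ones. We assume that the network is *elliptic*: $q_J(e_i)>0$ for all $i$, and $q_J(-e_i)>0$ for $i\in J$. We also assume that it is *stable*, in the strong sense that

$$\sum_vq_J(v)\,(\mathbf 1\cdot v)<0\qquad\text{for every }J\ne\varnothing. \tag{1.1}$$

Then $e^{\delta\mathbf 1\cdot x}$ is a Lyapunov function for small $\delta>0$, so the busy period $\theta=\inf\{t:X(t)=0\}$ has an exponential moment. Let $\mathcal S=\mathbb Z_+^d\setminus\{0\}$ and $P_t(x,y)=P_x(X(t)=y,\theta>t)$.

**Definition 1.1.** For $x,y\in\mathcal S$, let $\mu_t^{(x)}(y)=P_x(X(t)=y\mid\theta>t)$. If $\mu_t^{(x)}$ converges to a probability distribution as $t\to\infty$, that distribution is the *Yaglom limit* from $x$.

Bean, O'Reilly and Palmowski [2] obtain the Yaglom limit of a stochastic fluid model with one buffer from asymptotics of the form $t^{-3/2}e^{s^*t}$. They observe that existence is usually established one model at a time, for want of general sufficient conditions. The natural candidate for such conditions is what the standard models have in common: stability, and dynamics that depend on the levels only through the set of empty buffers.

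We prove that these conditions do not suffice, and that excluding exceptional rates does not help.

- For every $d\ge4$, the rates of the stable elliptic networks that have no Yaglom limit from any state form a set with **nonempty interior** (Theorem 4.5). The set contains networks that differ from a Jackson network only in that the service speeds depend on which servers are busy.
- For $d=3$ there is an explicit stable elliptic network with no Yaglom limit from any state (Theorem 5.3).

**Remark 1.2.** Our levels are discrete. We do not treat continuous levels or the case $d=2$.

Yaglom limits for random walks go back to Seneta and Vere-Jones [17] and Iglehart [10]. Quasi-birth-and-death processes were studied in [1], Lévy processes in [13], and walks killed on leaving a cone in [5]. Kesten [11] proved a general ratio limit theorem for uniformly irreducible, uniformly aperiodic chains on the half-line with bounded jumps. Foley and McDonald [8] showed that a Yaglom limit may depend on the initial state. Pollett [15] has recently returned to the problem of ratio limits for absorbing chains.

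The closest earlier result is the counterexample in [11], a chain on $\mathbb Z$ with no Yaglom limit. Kozma [12] gave a related example for heat kernels on graphs. In both, the oscillation is inserted by modifying the chain along an infinite sequence of scales. Here there are only finitely many rates, and the oscillation survives every small change in them.

Several ingredients have precedents. Spirals around the faces of an orthant occur in stability theory [6] and as optimal paths of rare events [9, 14]. Oscillation on a logarithmic scale is familiar from branching processes [3]. Part of our three-node example is a discrete form of the fluid model driven by the sign of a Brownian motion [16].

In Section 2 we define the path weights used in the analysis and introduce Example 1, which we follow through the paper. In Section 3 we give a criterion for non-convergence, and in Section 4 we apply it to prove the main theorem. Section 5 treats three nodes.

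## 2. The path weights

Fix $\lambda<\min_{J\neq\varnothing}q_J$ and $\eta\in\mathbb R^d$, and give a step $v$ from $\mathcal S_J$ the weight

$$a_J(v)=\frac{q_J(v)e^{\eta\cdot v}}{q_J-\lambda}.$$

A *path* is a finite sequence of states of $\mathcal S$ together with holding times. Under the measure $W_x$, a sequence starting at $x$ has the product of the weights of its steps. Its holding times are independent exponential variables with rates $q_J-\lambda$. The measure of a set of paths is called its *weight*. Comparing densities, for any event $\mathcal E$ determined by the trajectory on $[0,t]$,

$$W_x(\mathcal E,X(t)=y)=e^{\lambda t+\eta\cdot(y-x)}P_x(\mathcal E,X(t)=y,\theta>t). \tag{2.1}$$

**Example 1.** Let $d\ge4$, let $n$ be large, and put $1^+=2$, $2^+=3$, $3^+=1$, $4^+=1$. Customers arrive at node 4 at rate $3/(2n)$, and at each other node at rate $n^{-2}$. After service at node $i\le4$, a customer moves to node $i^+$ with probability $1/n$. Every other served customer leaves. Each busy server works at rate $2n$, with two exceptions.

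- If only server 4 is busy, it works at rate $n+5/2$.
- If exactly the servers $i$ and $i^+$ are busy, server $i^+$ works at rate 1. Server $i$ then works at rate $n+1$ if $i\le3$, and at rate $n+5/2$ if $i=4$.

This network is elliptic and satisfies (1.1). We call $F_0=\mathcal S_{\{4\}}$ and $F_i=\mathcal S_{\{i,i^+\}}$, $1\le i\le4$, the *principal* faces.

Take $\lambda=n$ and $\eta=(\log n)\mathbf 1$. As $n\to\infty$, the weights have the following limits.

| Face | step $-e_i$ | step $e_{i^+}-e_i$ | step $e_4$ |
|---|---|---|---|
| $F_i$, $i=1,2,3$ | 1/2 | 1/2 | 3/4 |
| $F_4$ (with $i=4$) | 2/7 | 2/7 | 3/7 |
| $F_0$ (with $i=4$) | 2/5 | 2/5 | 3/5 |

All other steps have limit weight zero and are called *minor*. In particular, every step from a non-principal state is minor.

A *loop* of a principal face $\mathcal S_J$ is a path from $\mathcal S_J$ to its next visit to $\mathcal S_J$, on which the coordinates in $J$ stay positive. Let $M_i$ be the weight of all loops of $F_i$, counted up to translation in these coordinates.

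**Lemma 2.1.** *Let $\varepsilon>0$ and let $n$ be large. For all rates close enough to those of Example 1, there are $\lambda$ and $\eta$ such that:*

1. *$q_J-\lambda\ge1$ for all $J\neq\varnothing$;*
2. *on each face, the weights differ from the limit weights by at most $\varepsilon$ in total;*
3. *$M_0=M_1=M_2=M_3=M_4=1$.*

**Proof:** Suppose (2) holds with $\varepsilon$ small. For $i\ge1$, every step of a loop of $F_i$ after the first is minor. So loops of $k$ steps have weight $O(\varepsilon^{k-1})$.

A step from $F_4$ or from a non-principal state multiplies the weighted mean of $2^{-x_1}$ by at most $6/7+O(\varepsilon)$. So loops of $F_0$ with $k$ steps have weight $O((7/8)^k)$.

Hence each $M_i$ is analytic in the weights near their limit. At the limit, only loops of one step contribute.

Put $\lambda=n+\sigma$ and $\eta_i=\log n+\zeta_i$, with $\zeta_i=0$ for $i>4$. As functions of $(\sigma,\zeta_1,\dots,\zeta_4)$ near zero, $M_i$ for $1\le i\le3$, $M_4$ and $M_0$ converge in $C^1$ to

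$$\frac{e^{-\zeta_i}+e^{\zeta_{i^+}-\zeta_i}}{2-\sigma},\qquad
\frac{e^{-\zeta_4}+e^{\zeta_1-\zeta_4}+\frac32e^{\zeta_4}}{7/2-\sigma},\qquad
\frac{e^{-\zeta_4}+\frac32e^{\zeta_4}}{5/2-\sigma}.$$

All five equal 1 at zero. The kernel of their derivative is given by

$$\sigma-2\zeta_i+\zeta_{i^+}=0\quad(i\le3),\qquad \sigma+\zeta_1-\zeta_4/2=0,\qquad\sigma+\zeta_4/2=0.$$

These equations give $\zeta_1=\zeta_2=\zeta_3=\sigma$, then $\zeta_4=4\sigma$, and then $\sigma=0$. The solution is therefore nondegenerate. It persists for large $n$, and then under small changes of the rates. ■

For the rest of this section and in Section 4 we use these weights, with $\varepsilon$ small in terms of $d$ alone. By (3), the loops of $F_i$ form a probability law. Concatenating independent loops gives the *loop walk* of $F_i$. A loop is *admissible* at a state if, started there, it keeps the coordinates of the face positive.

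For a path, let $\Delta\in\mathbb R^{d+1}$ consist of its displacement and its duration. Let $\beta_i$ be the mean of $\Delta$ over loops of $F_i$, divided by their mean number of steps. Up to $O(\varepsilon)$, the spatial parts of these vectors are

$$\beta_0:\ \tfrac15e_4,\qquad\beta_4:\ -\tfrac17e_4+\tfrac27e_1,\qquad\beta_i:\ -e_i+\tfrac12e_{i^+}\quad(1\le i\le3). \tag{2.2}$$

A path is *free* if it avoids $F_0$, except possibly at its first and last states. A *tour* is a free path from $F_0$ to $F_0$ on which $x_4$ vanishes at some time. For $x\notin F_0$, let $U(x)$ be the weight of the free paths from $x$ to $F_0$. Let $U(Le_4)$ be the weight of the tours from $Le_4$.

**Lemma 2.2.** *There are $C_0,\delta_0>0$, depending only on $d$, with the following properties.*

*(a) Let $\varnothing\ne I\subset\{1,2,3,4\}$ and $|\xi|\le\delta_0$. Consider the free paths of $k$ steps from $x$ that take no step from a face $F_i$ with $i\in\{1,2,3,4\}\setminus I$. Over these paths,*

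$$\int e^{\xi\cdot\Delta}\,dW_x\le C_0\exp\Big(k\max_{i\in I}\xi\cdot\beta_i+C_0k|\xi|^2\Big).$$

*(b) For $x\notin F_0$, we have $U(x)\le C_0\varepsilon V(x)$, where $V(x)=(1+x_1+x_2+x_3)^{-3}$.*

*(c) $U(Le_4)\le C_0\varepsilon L^{-2}$.*

**Proof:** Constants in this proof depend only on $d$. An *exit* from $y\in F_i$, $i\ge1$, is a path from $y$ to the next principal state that is not a loop. A *run* is a sequence of loops followed by an exit.

An exit has at least $\min(y_i,y_{i^+})$ steps, and all but the first are minor. An exit of one step is minor too, because a non-minor step can empty a coordinate of $F_i$ only by landing on the non-principal face $\mathcal S_{\{i^+\}}$.

Tilt the weight of each path of $k$ steps by $e^{\xi\cdot\Delta+sk}$, with $\xi$ and $s$ small. The exits from $y$ then have weight at most

$$C(2\varepsilon)^{\max\{1,\,\min(y_i,y_{i^+})-1\}}.$$

Suppose the tilted loops of $F_i$ have weight at most 1. They define a possibly killed random walk with uniformly exponential tails and with drift bounded away from zero in both coordinates. This walk visits each line $\{x_i=l\}$ or $\{x_{i^+}=l\}$ at most $C$ times on average. Summing over $l$ shows that

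$$\text{the tilted runs from any state of }F_i\text{ have weight at most }C\varepsilon\le\tfrac12. \tag{2.3}$$

(a) Take $s=-\max_{i\in I}\xi\cdot\beta_i-C_0|\xi|^2$. By Taylor's formula, the tilted loops of each $F_i$, $i\in I$, have weight at most 1.

Remove the first step if $x\in F_0$. The rest of the path consists of a piece leading to the first principal state, some runs, some loops, and a final piece that meets no further principal state. The initial pieces have tilted weight at most 2, and so do the sequences of runs. Final pieces of $l\geq1$ steps have weight at most $C(2\varepsilon)^{l-1}$. Given the earlier pieces and $l$, the loops have a prescribed total number of steps, so their weight is at most 1. The total is bounded, which proves (a).

(b) Let $f_i(x)=x_i+4x_{i^+}$ for $i\le3$, and $f_4(x)=x_1$. Then $f_i\le4(x_1+x_2+x_3)$ everywhere and $f_i\ge x_1+x_2+x_3$ on $F_i$. So, for a fixed small $\delta$, a run from $x\in F_i$ to $x'$ satisfies

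$$V(x')\le CV(x)\big(1+e^{-\delta(f_i(x')-f_i(x))}\big).$$

By (2.2), $f_i$ has positive drift on $F_i$, so (2.3) applies to both terms. Thus a run multiplies the weighted mean of $V$ by at most $C\varepsilon$. The same is true of a step from a non-principal state. Since $V=1$ on $F_0$, summing a geometric series gives (b).

(c) Stop the tour at the first state $y$ with $y_4=0$, and apply (a) with $I=\{4\}$. The tilts $\xi=0$ and $\xi=\delta e_4$ bound the weight of the stopped paths of $k$ steps by $C\min(1,e^{\delta L-ck})$. Their total weight is therefore at most $CL$.

The tilt $\xi=-\delta(e_1+e_4)$ bounds the weight of those with $y_1<L/2$ by $Ce^{-\delta L/2}$. Now apply (b) at $y$. ■

From here on, $c$ and $C$ denote positive constants that may depend on the network. Applying (a) with $\xi=\delta(e_1+e_2+e_3+4e_4)$, we find that

$$\text{the free paths from }x\text{ with at least }k\text{ steps have weight at most }Ce^{C\,\mathbf 1\cdot x-ck}. \tag{2.4}$$

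## 3. Approach

The drifts (2.2) suggest how Example 1 produces a long busy period. Queue 4 grows to a length $L$ proportional to $t$. The path then crosses $F_4$ and spirals inwards through $F_1,F_2,F_3$, shrinking by a fixed factor at each turn. Its position near the origin therefore records $\log t$ modulo the logarithm of that factor.

In this section we show, for any stable elliptic network, that such memory rules out a Yaglom limit. We use one known result.

**Theorem 3.1** (see [11, Lemma 4]). *Let $A$ be an irreducible substochastic matrix on a countable set, with $\inf_xA(x,x)>0$. Then $A^{k+1}(x,y)/A^k(x,y)$ converges as $k\to\infty$ to a limit that does not depend on $x$ and $y$.*

**Lemma 3.2.** *There is $\lambda^*>0$ such that $\frac{d}{dt}\log P_t(x,y)\to-\lambda^*$ for all $x,y\in\mathcal S$. The laws $\mu_t^{(x)}$ are tight. Each of their limit points $\mu$, as $t\to\infty$, is a quasi-stationary distribution with $\mu P_s=e^{-\lambda^*s}\mu$.*

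**Proof:** Let $Q$ be the generator restricted to $\mathcal S$, let $\Lambda=2\max_Jq_J$, and put $A=I+Q/\Lambda$. Differentiate

$$P_t=e^{-\Lambda t}\sum_k\frac{(\Lambda t)^k}{k!}A^k$$

and apply Theorem 3.1. Any fixed number of terms is negligible as $t\to\infty$, so the first limit exists. Stability gives $\lambda^*>0$.

Let $b(y)$ be the rate of jumping from $y$ to 0. The density $f(t)=\sum_yP_t(x,y)b(y)$ of $\theta$ is a finite sum. Hence $f'/f\to-\lambda^*$, and so $f(t)/P_x(\theta>t)\to\lambda^*$.

Any pointwise limit point $\mu$ therefore satisfies $\sum_y\mu(y)b(y)=\lambda^*$. The forward equation gives $\mu Q=-\lambda^*\mu$. Summing this equation over $\mathcal S$ shows that $\mu$ has mass 1. ■

The map $t\mapsto\mu_t^{(x)}$ is continuous, so its limit points form a compact connected set. When the Yaglom limit does not exist, this set is a continuum.

Fix $y_0\in\mathcal S$. A *terminal event* $\mathcal E$ is a measurable condition on $(X(t-s))_{0\le s\le s_0}$, where neither the condition nor $s_0$ depends on $t$. Put

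$$\pi_t(\mathcal E)=P_x(\mathcal E\mid X(t)=y_0,\theta>t)=\frac{W_x(\mathcal E,X(t)=y_0)}{W_x(X(t)=y_0)},$$

where the second equality is (2.1).

**Proposition 3.3.** *Suppose that, for some $c>0$, there are arbitrarily large families of disjoint terminal events, each satisfying $\limsup_t\pi_t(\mathcal E)\ge c$. Then there is no Yaglom limit from $x$.*

**Proof:** Suppose the limit $\mu$ exists. It is positive by Lemma 3.2 and irreducibility. Given $X(t)=y_0$ and $\theta>t$, the probability that $X(t-s_0)=y$ is

$$\frac{P_{t-s_0}(x,y)P_{s_0}(y,y_0)}{P_t(x,y_0)}\longrightarrow\frac{e^{\lambda^*s_0}\mu(y)P_{s_0}(y,y_0)}{\mu(y_0)}.$$

The limits sum to 1, so the convergence holds in total variation. Given its endpoints, the last segment of the trajectory has a law that does not depend on $t$. Hence $\pi_t(\mathcal E)$ converges for every terminal event. At most $1/c$ disjoint events can have limits of at least $c$. ■

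## 4. Application of the criterion

We return to the networks of Lemma 2.1. We first find the weight of a passage from one principal face to the next.

Let $j\in\{1,2,3,4\}$, $r\ge1$ and $x_j>0$. Consider the free paths from $x+le_j$ that keep coordinate $j$ positive and stop at their first visit to $\{y\in F_j:y_{j^+}\ge r\}$. Let $H_{j,r}(x)$ be the increasing limit of their weight as $l\to\infty$. In effect, queue $j$ is treated as never empty.

**Lemma 4.1.** *The functions $H_{j,r}$ are uniformly bounded, and $H_{j,r}=H_j+O(e^{-cr})$ uniformly, for some functions $H_j$. Moreover:*

1. *$H_4$ is a positive constant on $F_0$;*
2. *if $i^+=j$, then $H_j\ge c$ on $F_i$;*
3. *if $i^+=j$ and $i\le3$, then $H_j(x)=\kappa_j+O(2^{-x_i})$ on $F_i$, for some $\kappa_j>0$.*

**Proof:** Decompose the paths as in Lemma 2.2. The last group of loops is a stopped loop walk and has weight at most 1. This gives boundedness.

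Let $x\in F_j$. The loop walk has positive drift in coordinate $j^+$. It therefore reaches level $r$ almost surely, and it visits level $l$ at most $C\min(1,e^{-c(x_{j^+}-l)})$ times on average. Exits and inadmissible loops from level $l$ have weight $O(4^{-l})$. Hence

$$H_{j,r}(x)=1+O(e^{-cx_{j^+}}),$$

uniformly in $r$. Stopping at level $r$ now gives $H_{j,r'}-H_{j,r}=O(e^{-cr})$ for $r'\ge r$, so $H_j$ exists. By ellipticity, a distant state of $F_j$ can be reached from $F_0$ if $j=4$, and from any state with $x_j>0$ if $j\le3$. So $H_j$ is positive at these states, which proves (1).

Let $i^+=j$, and let $h(l)$ be the value of $H_j$ on $F_i\cap\{x_i=l\}$. For a large fixed $l_0$, the loop walk of $F_i$ reaches $\{x_i\le l_0\}$ by admissible loops with probability at least $1/2$. So $h(l)\ge\frac12\min_{1\le l'\le l_0}h(l')$, which proves (2).

Let $i\le3$, and let $p$ be the law of the $i$th coordinate of the displacement of a loop. Put $h(l)=0$ for $l\le0$. Decomposing at the next principal state gives, for $l\ge1$,

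$$h(l)=\sum_kp(k)h(l+k)+O(4^{-l}).$$

The bounded function $D(l)=\sup_{l'\ge l}|h(l')-h(l'-1)|$ therefore satisfies

$$D(l)\le\sum_{k\ne-1}p(k)\,|k+1|\,D(l-|k|)+C4^{-l}.$$

Every loop with $k\ne-1$ contains a minor step, so $\sum_{k\ne-1}p(k)|k+1|2^{|k|}\le1/2$ for small $\varepsilon$. Multiplying by $2^l$ and maximising over $l\le L$ bounds $2^lD(l)$ independently of $L$. This proves (3). ■

For $1\le i\le 4$, define $m_i$ by requiring the spatial part of $\beta_i$ to be a positive multiple of $-e_i+m_ie_{i^+}$. Then $m_1,m_2,m_3$ are close to $1/2$ and $m_4$ is close to 2. Put $m=m_1m_2m_3$, and define linear forms

$$g_j(x)=\sum_{i:\,i^+=j}m_ix_i,\qquad\ell_j(x)=x_j+\frac{x_{j^+}}{m_j}+g_j(x).$$

On each face $F_i$, $i\ge1$, on which $x_j>0$, the form $\ell_j$ has zero drift and $g_j$ has nonpositive drift. Also,

$$\ell_{j^+}=m_j\ell_j\quad\text{on }F_j. \tag{4.1}$$

Let $\Theta(x)=\sum_{i\le4}\Theta_ix_i$ be such that $\Theta(X(t))+t$ has zero drift on $F_1,\dots,F_4$. The equations for $\Theta$ prescribe positive values of $\Theta_i-m_i\Theta_{i^+}$. Since $m<1$, they have a unique solution, and it is positive.

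A *4-start* is a state of $F_0$. For $j\le3$, a *$j$-start* is a state $x\in F_i$, where $i^+=j$, with $x_i,x_j\ge\ell_j(x)/10$. The *size* of a $j$-start $x$ is $\ell=\ell_j(x)$. A *stage* from $x$ is a free path stopped at its first visit to $\{y\in F_j:y_{j^+}\ge m_j\ell/2\}$.

A *fault* occurs on a free path from $x$ when one of the following happens:

- (F1) $\ell_j(X(t))$ or $\Theta(X(t))+t$ differs from its initial value by more than $\ell^{2/3}$;
- (F2) $g_j(X(t))$ exceeds its initial value by more than $\ell^{2/3}$;
- (F3) the last $\lceil\ell^{1/2}\rceil$ steps were all taken from non-principal states;
- (F4) the number of steps reaches $C_1\ell$, where $C_1$ is a large constant.

A stage with no fault is *good*. A free path stopped at its first fault, at or before the end of the stage, is *faulty*.

**Lemma 4.2.** *Let $x$ be a $j$-start of large size $\ell$.*

1. *Coordinate $j$ stays positive on good stages and on faulty paths.*
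2. *A good stage ends at a $j^+$-start of size $m_j\ell(1+O(\ell^{-1/3}))$.*
3. *The faulty paths have weight $O(e^{-\ell^{1/4}})$.*
4. *The good stages have weight between $c$ and $C$. If $x\in F_1\cup F_2\cup F_3$, this weight is $\kappa_j+O(e^{-\ell^{1/4}})$.*

**Proof:** We prove (1) by induction along the path. By (F3), each state after the first lies within $O(\ell^{1/2})$ of the preceding principal state $y$, and $y_j>0$ by induction. There are three possibilities.

- If $y=x$, then $y_j\ge\ell/10$.
- If $y\in F_i$ with $i^+=j$, then $y_j=\ell_j(y)-g_j(y)\ge x_j-2\ell^{2/3}$.
- If $y\in F_j$, then $y_{j^+}<m_j\ell/2$, and so $y_j\ge\ell/2-\ell^{2/3}$.

This proves (1). In all three cases $y_{j^+}<m_j\ell/2$. So the endpoint $x'$ of a good stage has $x'_{j^+}=m_j\ell/2+O(\ell^{1/2})$ and $x'_j=\ell/2+O(\ell^{2/3})$. Together with (4.1), this gives (2).

By (1), Lemma 2.2(a) applies with $I$ indexing the faces on which $x_j>0$. Take $\xi$ to be $\pm c\ell^{-1/3}$ times a form in (F1), or $c\ell^{-1/3}g_j$, and sum over the number of steps. The faults (F1) and (F2) then have weight at most $C\ell e^{-c\ell^{1/3}}$. Taking $\xi=0$ bounds the weight of (F3) by $C\ell\varepsilon^{\sqrt\ell}$, and (2.4) bounds that of (F4) by $Ce^{-\ell}$. This proves (3).

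The paths counted by $H_{j,m_j\ell/2}(x)$ are the good stages, together with some extensions of faulty paths. So (4) follows from (3) and Lemma 4.1. ■

Define $\gamma$ by $m^\gamma=\kappa_1\kappa_2\kappa_3$, and fix a large $\ell_0$. For $L\ge\ell_0$, a *descent* from $Le_4$ is a sequence of good stages, continued until it reaches a start of size less than $\ell_0$. We write $\asymp$ for equality up to bounded positive factors.

**Lemma 4.3.** *The descents from $Le_4$ have weight $\asymp L^{-\gamma}$, and each has duration $\Theta_4L+O(L^{2/3})$. Moreover, $U(Le_4)\asymp L^{-\gamma}$ and $\gamma\ge2$.*

**Proof:** Choose positive constants with $c_j=\kappa_jm_j^{-\gamma}c_{j^+}$ for $j\le3$, and put $c_4=1$. For a $j$-start $x$ of size $\ell$, let $u(x)=c_j\ell^{-\gamma}$. Let $\rho(x)$ be the integral of $u(x')/u(x)$ over the good stages from $x$, where $x'$ is the endpoint. By Lemma 4.2, $\rho\asymp1$ in the first two stages and $\rho=1+O(\ell^{-1/3})$ afterwards.

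Multiplying the weight of each good stage by $u(x')/(\rho(x)u(x))$ gives a probability law on descents. The sizes decrease geometrically after the first stage, so the products of the factors $\rho$ stay between two positive constants. Hence a sequence of good stages from $Le_4$ to a start of size $\ell$ has weight $\asymp(\ell/L)^\gamma$ times its probability. This gives the weight of the descents. Their duration follows by summing the errors in (F1).

By Lemma 4.2(1), a tour begins either with a descent, or with some good stages followed by a faulty path. What remains of it has bounded weight, by Lemma 2.2(b). Along any descent, the sum of $\ell^\gamma e^{-\ell^{1/4}}$ over the starts is bounded. Thus $U(Le_4)\le CL^{-\gamma}$.

Descents end in a finite set, from which $F_0$ can be reached, so $U(Le_4)\ge cL^{-\gamma}$. Lemma 2.2(c) now gives $\gamma\ge2$. ■

**Lemma 4.4.** *For $x,y\in\mathcal S$ and $T\ge1$,*

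$$\int_T^\infty W_x(X(t)=y)\,dt\le C(x,y)\,T^{1-\gamma}.$$

**Proof:** Since $P_t(x,y)\le C(x,y)P_{t+2}(e_4,e_4)$, we may take $x=y=e_4$. A *cycle* is a sequence of loops of $F_0$ followed by a tour. A path from $e_4$ to $e_4$ consists of some cycles and a final sequence of loops.

The mean number of visits of the loop walk of $F_0$ to a state is bounded in terms of $d$ alone. So, by Lemma 2.2(c), the cycles from any state have weight at most $1/2$ when $\varepsilon$ is small.

By (2.2), for small $\delta$ the mean of $\exp(-\delta\,\text{displacement}+\delta\,\text{steps}/10)$ over one loop is less than 1. Hence the loop sequences with at least $k/2$ steps and displacement at most $k/40$ have weight $O(e^{-ck})$. This covers the final sequence, whose displacement is nonpositive.

Now consider cycles of at least $k$ steps, with the tour starting at $Le_4$. For a small constant $c'$, those with $L<c'k$ have weight $O(e^{-ck})$, by the preceding bound and (2.4). The others have weight at most $C\sum_{L\ge c'k}L^{-\gamma}\le Ck^{1-\gamma}$.

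A path with $r$ cycles and at least $k$ steps has a piece with at least $k/(r+1)$ steps. So the paths with at least $k$ steps have weight at most

$$C\sum_{r\ge0}(r+1)2^{-r}\Big(\frac k{r+1}\Big)^{1-\gamma}\le Ck^{1-\gamma}.$$

All holding rates are at least 1, so paths with fewer than $T/2$ steps contribute $O(e^{-cT})$ to the integral. ■

We can now prove the main result.

**Theorem 4.5.** *Let $d\ge4$ and let $n$ be large. Every network whose rates are close enough to those of Example 1 is stable and elliptic, and has no Yaglom limit from any initial state. Moreover, there is $\gamma\ge2$, depending on the network, such that for all $x,y\in\mathcal S$,*

$$\int_T^\infty e^{\lambda^*t}P_t(x,y)\,dt\asymp T^{1-\gamma}\qquad(T\to\infty). \tag{4.2}$$

**Proof:** Stability and ellipticity are open conditions. Fix $x$ and take $y_0=e_4$. Given $N$, let $I_k=[1+(k-1)/N,\,1+k/N)$ for $1\le k\le N$. Choose $R$ large in terms of $N$ and $\ell_0$, and put

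$$B_k=\{y\in F_1:\ell_1(y)\in RI_k\}.$$

Let $s_0$ be a large multiple of $R$. Let $\mathcal E_k$ be the event that the path visits $\bigcup_{k'}B_{k'}$ during $[t-s_0,t]$ and that its last such visit is to $B_k$. These terminal events are disjoint.

Let $r$ be a large integer. Call $L$ *suitable* if $m_4m^rL/R$ lies in the middle third of $I_k$. Consider a descent from $Le_4$ with $L$ suitable, and number its turns around $F_1,F_2,F_3$ from zero. By Lemma 4.2 and (4.1), its visits to $F_1$ in turn $i\le r+1$ satisfy

$$\ell_1=m_4m^iL\,\big(1+O(R^{-1/3})\big).$$

Later visits have $\ell_1<R/2$. As $m$ is close to $1/8$, the descent visits $B_k$ and no other $B_{k'}$. By (F1), it ends within time $CR$ of this visit.

Now form paths from four pieces:

1. a fixed sequence of steps from $x$ to $e_4$, taking time at most 1;
2. admissible loops of $F_0$, ending at $Le_4$ with $L$ suitable;
3. a descent;
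4. a fixed sequence of steps from the end of the descent to $e_4$, taking time at most 1.

The resulting path determines the four pieces. The last piece stays in a bounded set that does not depend on $R$.

With positive probability, all loops of the loop walk from $e_4$ are admissible. By the strong law of large numbers, this walk is at $Le_4$ only at times $(\vartheta+o(1))L$, for a constant $\vartheta>0$. Put

$$T_r=(\vartheta+\Theta_4)R\,m^{-r}/m_4.$$

The strong law also shows that the walk visits suitable levels at least $cT_r/N$ times for all large $r$.

By Lemma 4.3, each such visit can be followed by descents of weight at least $cT_r^{-\gamma}$. The whole path then has duration $(\vartheta+\Theta_4+o(1))L$. Integrating over the first unit of the final holding time gives, for all large $r$,

$$\int_{T_rI_k}W_x(\mathcal E_k,X(t)=e_4)\,dt\ge\frac cN\,T_r^{1-\gamma}, \tag{4.3}$$

where $c$ does not depend on $N$, $R$ or $k$.

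On the other hand, by Lemma 4.4, at least half of the indices $k$ satisfy

$$\int_{T_rI_k}W_x(X(t)=e_4)\,dt\le\frac{2C}N\,T_r^{1-\gamma}.$$

Along a subsequence of $r$ these indices are the same. For each of them, $\limsup_t\pi_t(\mathcal E_k)\ge c/(2C)$. Since $N$ is arbitrary, Proposition 3.3 shows that there is no Yaglom limit.

Finally, (4.3) with $N=1$, Lemma 4.4, (2.1) and irreducibility give (4.2) with $\lambda$ in place of $\lambda^*$. This forces $\lambda=\lambda^*$. ■

**Remark 4.6.** Rates that vanish in Example 1 may be made positive, so the theorem covers a nonempty open set of rate vectors. By Lemma 3.2, the ratios $P_t(x,y)/P_t(x,y')$ cannot all converge for these networks. Hence no function $g$ satisfies $P_t(x,y)\sim C(x,y)g(t)$ for all $y$. In particular, asymptotics of the form obtained in [2] fail.

## 5. Example with three nodes

With three nodes we use a different spiral. Each turn replaces the scale of the state by its square root, so the path remembers $\log\log t$.

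**Example 2.** We first define an auxiliary chain $Y$ on $\mathbb Z_+^3$. Let $S(t)$ be a random walk on $\mathbb Z^3$ making each step $\pm e_i$ at rate 1. When $S$ makes a step $v$, so does $Y$, unless a coordinate would become negative. In that case $Y$ makes the step $v+\mathbf 1$.

An independent clock rings at rate 24. At a ring, $Y$ moves by $-\mathbf 1$ if all its coordinates are positive. Otherwise it receives a *push*, which depends on its sector of the boundary:

$$-e_2\ \text{ on }\ \mathrm I=\{x_1=0<x_2\},\qquad e_1\ \text{ on }\ \mathrm{II}=\{x_2=0<x_3\},\qquad-e_1\ \text{ on }\ \mathrm{III}=\{x_3=0<x_1\}.$$

Let $\bar q_J(v)$ be the rates of $Y$. They sum to 30 on each face $J\ne\varnothing$. Our network has rates

$$q_J(v)=s_J\,\bar q_J(v)\,40^{-\mathbf 1\cdot v},\qquad\frac1{s_J}=\sum_v\bar q_J(v)\big(40^{-\mathbf 1\cdot v}-1\big).$$

Each of these faces allows a step $-e_i$ with $\bar q_J(-e_i)\ge1$. Hence $s_J>0$ and (1.1) holds. The network is also elliptic.

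Take $\lambda=1$ and $\eta=(\log40)\mathbf 1$. Then $W_x$ is the law of $Y$, run at speed $s_J$ on $\mathcal S_J$ and killed at 0. This change of speed alters durations only by bounded factors.

Write $z=\min_iY_i$ and $y=Y-z\mathbf 1$. The differences $Y_i-Y_j$ change only through $S$ and the pushes. Each jump changes them, and each $y_i$, by at most 1.

A sojourn of $y$ in III is *early* if it is entered from I, and *late* if it is entered from II. Define

$$(w,b)=\begin{cases}(-y_2,\ y_3)&\text{in I and in early sojourns},\\(y_1,\ y_3-y_2)&\text{in II and in late sojourns}.\end{cases}$$

The *radius* is $\sqrt{|w|}+|b|$. A *lap* ends when a late sojourn is followed by sector I. At that moment $y=(0,y_2,0)$, and the radius drops from $y_2+O(1)$ to $\sqrt{y_2}$.

**Lemma 5.1.** *Start $Y$ with $z=0$ and large radius $r$. An initial sojourn in III may be labelled late, or early if $y_1\le\sqrt r$. Put $u=e^{\sqrt{\log r}}$. With probability at least $1-u^{-c}$:*

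1. *the lap ends by time $(ur)^2$, and until then the radius stays in $[r/u,ur]$;*
2. *$z$ then returns to zero within $O(\log^2r)$ jumps and units of time.*

**Proof:** Let $h=\log^2r$. By Poisson tail bounds, the following event has probability at least $1-Cr^3e^{-ch}$. In every interval $A\subset[0,r^3]$, the walk $S$ makes at most $7|A|+h$ steps, and the number of rings differs from $24|A|$ by at most $|A|+h$. Call this event $\mathcal R$.

The variable $z$ rises only at steps of $S$, and falls at every ring while it is positive. On $\mathcal R$ we therefore have the following.

- Each sojourn in $\{z>0\}$ takes $O(h)$ jumps and time. This gives (2) once (1) is proved.
- An interval $A$ contains at least $16|A|-O(h)$ pushes and at most $32|A|+2h$ jumps.
- In early sojourns $y_1\le\sqrt r+O(h)$, since in III every ring lowers $Y_1$.

We divide the evolution into *moves*. A move starting at radius $\rho$ is given a time and a target increment of $S$.

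| Region | Condition | Time | Target |
|---|---|---|---|
| (A) | $w<0,\ b<\sqrt{\lvert w\rvert}$ | $\rho^2/1000$ | $2\rho e_3$ |
| (B) | $b\ge\sqrt{\lvert w\rvert}$ | $\rho^2$ | $0$ |
| (C) | $w>0,\ \lvert b\rvert<\sqrt w$ | $\rho^2/1000$ | $-2\rho e_3$ |
| (D) | $b\le-\sqrt{\lvert w\rvert}$ | $\rho^2$ | $0$ |

The move *fails*, and stops at once, if a coordinate of $S$ strays by more than $\rho/100$ from linear motion towards the target. Otherwise it *succeeds*, and stops when its time expires or the lap ends. By Donsker's theorem [4], each move with large $\rho$ succeeds with conditional probability at least some $p>0$.

We claim that on $\mathcal R$, for $\rho\in[r/u,ur]$, the radius stays in $[\rho/8,8\rho]$ during a move. We also claim that successes lead from (A) to (B) to (C) to (D), and then end the lap.

*Region (A).* Initially $|w|>\rho^2/4$, and $w$ changes by at most $0.033\rho^2$. So $y$ stays in I or in early sojourns, and $b=\max(Y_3-Y_1,0)$. Pushes change $Y_3-Y_1$ only when it is negative, and then they raise it. Hence $b\le2.6\rho$ throughout, and $b\ge1.9\rho$ after a success.

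*Region (B).* Put $\alpha=Y_3-Y_1$ and $\alpha'=Y_3-Y_2$, so that $b=\max(\alpha,\alpha')$ while $b>0$. Over any subinterval, $S$ changes each of them by at most $\omega=0.04\rho+2$. Let $b_0\ge\rho/2$ be the initial value of $b$.

Pushes never raise $\alpha$, and they raise $\alpha'$ only when $\alpha'<\alpha$. So $b\le b_0+2\omega$. Pushes never lower $\alpha'$, and they leave $\alpha$ unchanged until the first time that $\alpha'\ge\alpha$. So $b\ge b_0-2\omega$.

Each push raises $w=Y_1-Y_2$ by 1. Thus $|w|\le27\rho^2$ throughout, and $w\ge14\rho^2$ after a success.

*Region (C).* Initially $w>\rho^2/4$, and $w$ changes by at most $0.033\rho^2$. So $y$ stays in II or in late sojourns, where pushes do not affect $b=Y_3-Y_2$. Thus $|b|\le2.6\rho$ throughout, and $b\le-1.4\rho$ after a success.

*Region (D).* Here $b\le-\rho/2$ initially, and $b$ changes by at most $0.02\rho+2$. So $y$ stays in its late sojourn until the lap ends. Each push lowers $w=Y_1-Y_3$ by 1, and initially $w\le\rho^2/4$. A success therefore ends the lap.

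This proves the claims. During the first $k=\lfloor\sqrt{\log r}/3\rfloor$ moves, the radius stays within a factor $8^k\le u^{0.7}$ of $r$, and at most $(ur)^2$ units of time pass. The probability that $k$ moves of such radii occur without four consecutive successes is at most $(1-p^4)^{\lfloor k/4\rfloor}$. ■

When $z$ returns to zero, the hypothesis of the lemma holds again. Iterating gives radii $r_0=r,r_1,\dots$ with $\log r_{i+1}=\frac12\log r_i+O(\sqrt{\log r_i})$. Summing the errors,

$$\log_2\log r_i=\log_2\log r-i+O\big((\log r_i)^{-1/2}\big). \tag{5.1}$$

We continue until $r_i<r_*$, and call the result a *cascade*. Fix $r_*$ so large that the probabilities of failure sum to at most $1/2$. A cascade takes time at most $r^{2+o(1)}$ and ends in a fixed finite subset of $\mathcal S$.

**Lemma 5.2.** *Fix $x\in\mathcal S$ and $0<\delta<1/4$. For every large $T$ there is $t\in[T,2T]$ with the following property. Let $t'$ be the first time from $t$ onwards at which $z=0$, and regard a state in III at that time as late. Given $\theta>t$, the radius at time $t'$ lies in $[t^{1/2-\delta},t^{1/2+\delta}]$ with $W_x$-probability at least $1/2$.*

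**Proof:** We first show that, for large $t$,

$$W_x(\theta>t)\ge t^{-C}. \tag{5.2}$$

Let $l=\lceil K\log t\rceil$. The chain reaches $(l,0,1)$ with probability at least $e^{-Cl}$. From there, while $y$ is in II, the difference $Y_3-Y_2$ follows $S_3-S_2$. This walk, started at 1, stays positive for time $Ct$ with probability at least $ct^{-1/2}$.

Meanwhile $Y_1-Y_2$ is at least $l$, plus the number of rings, minus twice the number of steps of $S$. This quantity stays positive forever with probability at least $1-e^{-cl}$. On both events $y$ remains in II, which proves (5.2) for large $K$.

Next we bound the radius from above. Let $\omega$ be the largest oscillation of a difference $S_i-S_j$ up to time $Ct$. Pushes never raise $Y_2-Y_3$. They raise $Y_3-Y_1$ only when it is negative, and $Y_3-Y_2$ only when it is below $Y_3-Y_1$. Hence $y_2,y_3\le C+3\omega$. Also, $y_1$ is at most $C$ plus the number of jumps.

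Poisson tail bounds now show that $t'\le t+\log^3t$ and that the radius is at most $t^{1/2+\delta}$, except with a probability smaller than every power of $1/t$. By (5.2), the exception remains negligible given $\theta>t$.

For the lower bound, put $D=3T^{1-\delta}$ and consider the times $T,T+D,T+2D,\dots$ in $[T,2T]$. By (5.2), one of them, say $t$, satisfies

$$W_x(\theta\le t+D\mid\theta>t)=O(T^{-\delta}\log T).$$

From any state with $z=0$ and radius below $t^{1/2-\delta}$, the chain is absorbed within time $t^{1-\delta}$ with probability at least $c$. Indeed, it can make a cascade, if one is needed, and then follow a fixed path to 0. So, given $\theta>t$, the probability of being in such a state or at 0 at time $t'$ tends to zero. ■

**Theorem 5.3.** *The network of Example 2 has no Yaglom limit from any initial state.*

**Proof:** Fix $x$ and take $y_0=e_1$. Given $N$, let $I_k=[(k-1)/(2N),\,k/(2N))$ for $1\le k\le N$. For a large integer $R$, let $B_k$ be the set of states with

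$$y=(0,y_2,0),\qquad\log_2\log y_2\in R+I_k.$$

Let $\mathcal E_k$ be the event that the path visits $\bigcup_{k'}B_{k'}$ during the last $s_0$ units of time and that its last such visit is to $B_k$. These terminal events are disjoint.

Consider a cascade from a large radius $r$ such that $\log_2\log r$ lies, modulo 1, in the middle third of $I_k$. By Lemma 5.1 and (5.1), each of its visits to a state with $y=(0,y_2,0)$ satisfies

$$\log_2\log y_2\in\log_2\log r+\mathbb Z+O\big((\log y_2)^{-1/2}\big).$$

The ends of successive laps realise successive integers. So, if $R$ is large in terms of $N$, the cascade visits $B_k$ and no other $B_{k'}$. The time left after this visit is bounded in terms of $R$, and we choose $s_0$ to exceed this bound by 2.

Take $\delta$ much smaller than $1/N$. Let $T\to\infty$ with $\log_2\log T$ equal, modulo 1, to the midpoint of $I_k$, and choose $t$ by Lemma 5.2. Given $\theta>t$, a cascade of the above kind starts at time $t'$ with probability at least $1/4$. It is followed, with probability at least $c$, by a fixed path to $e_1$ taking time at most 1. Hence

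$$\int_t^\infty W_x(\mathcal E_k,X(s)=e_1)\,ds\ge c\,W_x(\theta>t),$$

where $c$ does not depend on $N$ or $k$.

Each visit to $e_1$ is followed by absorption with a fixed positive probability, so

$$\int_t^\infty W_x(X(s)=e_1)\,ds\le C\,W_x(\theta>t).$$

Thus $\limsup_s\pi_s(\mathcal E_k)\ge c/C$ for every $k$, and Proposition 3.3 applies. ■

**Remark 5.4.** Example 2 relies on certain drifts being exactly zero. We do not claim that its conclusion survives a perturbation of the rates.
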